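# Boundary maps for right-angled Artin subgroups of mapping class groups: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durham, Hagen and Sisto asked whether the Clay–Leininger–Mangahas and Koberda embeddings of right-angled Artin groups in mapping class groups extend to hierarchically hyperbolic boundaries. Mousley showed that some do not. We determine exactly which ones do, for every defining graph, both for the standard structures on the Artin group and when all hierarchically hyperbolic group structures are allowed.

## 1. Introduction

### 1.1 Setting

Let $S$ be a connected oriented finite-area hyperbolic surface of complexity at least one. A *domain* is an annulus about a curve, or a non-pants component of the complement of a possibly empty multicurve. Two distinct domains are disjoint ($\perp$), nested ($\subsetneq$) or overlapping ($\pitchfork$). The boundary annuli of a non-annular domain count as disjoint from it.

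Let $\{X_v\}_{v\in V}$ be a finite family of distinct domains, any two of which are disjoint or overlap. Let $\Gamma$ be their disjointness graph and $G=A(\Gamma)$ its right-angled Artin group. Define $\phi:G\to\mathrm{Mod}(S)$ by $\phi(v)=f_v$. As in [Mo], there are two types.

* **CLM type** [CLM]: each $X_v$ is non-annular, and $f_v$ is supported on $X_v$ and pseudo-Anosov there.
* **Koberda type** [Ko]: each $X_v$ is an annulus with core $\alpha_v$, and $f_v$ is a power of the Dehn twist about $\alpha_v$. We write $\mathcal A=\{\alpha_v\}$.

As usual, we assume that the translation length $\ell_v$ of $f_v$ on the curve graph $\mathcal C(X_v)$ exceeds a constant depending only on the family of domains. This constant is fixed in §3. Then $\phi$ is injective, and we identify $G$ with its image. We do not treat nested supports or families that mix the two types.

A hierarchically hyperbolic space (HHS) structure on $G$ determines a boundary $\partial G$ [DHS]. A *boundary map* is a map $\partial\phi:\partial G\to\partial\mathrm{Mod}(S)$ such that, for sequences in $G$,
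$$g_n\to p\in\partial G\quad\Longrightarrow\quad\phi(g_n)\to\partial\phi(p).$$
This is the criterion for $\phi$ to extend continuously given in [Mo, Remark 2.9]. The *standard* structures on $G$ are the hierarchically hyperbolic group (HHG) structures coming from rich families of subgraphs [BHS1, §8].

### 1.2 Previous results

Durham, Hagen and Sisto call a hierarchically hyperbolic subgroup *geometrically finite* if its inclusion extends to an embedding of boundaries. They asked whether the subgroups above are geometrically finite, and whether they are hierarchically quasiconvex [DHS]. Mousley [Mo, Theorems 1.2, 5.3, 6.1] proved the following.

1. There is an embedding of $F_2$ of each type with no boundary map, for any HHS structure on $F_2$.
2. If two intersecting curves of $\mathcal A$ fail to fill $S$, a Koberda embedding has no boundary map for the standard structures.
3. If $G$ is free and the supports pairwise fill $S$, there is a boundary map.

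I know of no later improvement of these results; compare the introduction of [ABR]. They give one negative example of CLM type and no positive result for non-free groups. They also leave open non-standard structures on non-free groups.

### 1.3 New results

Call a nonempty set $\Lambda\subseteq V$ *connected* if its overlap graph is connected; *components* of a subset of $V$ are meant in the same sense. For connected $\Lambda$, let $X_\Lambda$ be the domain filled by the $X_v$ with $v\in\Lambda$. We say that $\phi$ is

* **filling** if every overlapping pair of supports fills $S$;
* **untwisted** if $A(\Lambda)$ has bounded orbits in the annular curve graph $\mathcal C(\beta)$ whenever $\Lambda$ is connected, $|\Lambda|\ge2$, and $\beta$ is a component of $\partial X_\Lambda$;
* **closed** (for Koberda type) if $\partial X_\Lambda\subseteq\mathcal A$ for every connected $\Lambda$.

**Theorem A.** *For $\phi$ of CLM type, the following are equivalent.*

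1. *$\phi$ has a boundary map for some HHG structure on $G$.*
2. *$\phi$ has an injective boundary map for every standard structure on $G$.*
3. *$\phi$ is untwisted.*

**Theorem B.** *For $\phi$ of Koberda type, the following are equivalent.*

1. *$\phi$ has a boundary map for some HHG structure on $G$.*
2. *$\phi$ has an injective boundary map for some HHG structure on $G$.*
3. *$G$ is hierarchically quasiconvex in $\mathrm{Mod}(S)$.*
4. *$\phi$ is closed.*

*For a standard structure, a boundary map exists if and only if $\phi$ is filling, and it is then injective.*

The "only if" in the last sentence is Mousley's result 2.

**Theorem C.** *If $\phi$ is untwisted, then $G$ is a free product of free abelian groups, and $X_\Lambda=S\setminus\partial X_\Lambda$ for every connected $\Lambda$ with $|\Lambda|\geq 2$. Filling implies untwisted. The converse holds for Koberda type and in genus zero. It fails for some CLM embedding of $F_2$ on every closed surface of genus at least $5$.*

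When $G$ is free, every HHS structure yields the Gromov compactification [DHS, Theorem 4.3], so the theorems then cover all HHS structures. Here are three consequences.

* If $\Gamma$ is not a disjoint union of cliques, then no CLM embedding of $A(\Gamma)$ has a boundary map, for any HHG structure.
* Mousley's filling criterion is not necessary for CLM embeddings.
* Her result 2 fails for non-standard structures. Place five punctures on the equator of a sphere, and let $\alpha_i$ surround the arc from puncture $i$ to puncture $i+1$, with indices mod $5$. Then $\partial X_{\{i,i+1\}}=\alpha_{i+3}$, and any three consecutive curves fill. So this embedding of the pentagon group is closed but not filling. It has an injective boundary map for a suitable HHG structure, and no boundary map for any standard one.

The idea that boundary twisting obstructs extension is Mousley's. The main new ingredients are a description of all subsurface projections of $G$ (Proposition 3.4) and an obstruction valid in every HHG structure (§5).

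## 2. Background

### 2.1 Convergence

A boundary point of an HHS is a formal sum $p=\sum a_i\xi_i$. Here $a_i>0$, $\sum a_i=1$, and $\xi_i\in\partial\mathcal C(U_i)$ for pairwise orthogonal domains $U_i$, which form the *support* of $p$. With base point $x_0$, a sequence $x_n$ converges to $p$ when [Mo, §2.8]:

* $\pi_{U_i}(x_n)\to\xi_i$ for all $i$;
* $d_{U_i}(x_0,x_n)/d_{U_j}(x_0,x_n)\to a_i/a_j$ for all $i,j$;
* $d_U(x_0,x_n)/d_{U_1}(x_0,x_n)\to0$ for every $U$ orthogonal to all the $U_i$.

All proofs below remain valid if the last limit is required to be uniform in $U$. Limits are unique, and every boundary point is a limit [DHS, Proposition 2.17]. We use nothing else about the topology.

### 2.2 Subsurface projections

Fix a marking $\mu$. A marking or multicurve $\nu$ *cuts* $W$ if $\pi_W(\nu)\ne\emptyset$; markings cut every domain. Put $d_W(\nu,\nu')=\operatorname{diam}(\pi_W\nu\cup\pi_W\nu')$. The following facts are standard [MM, Be], with a constant $c_0=c_0(S)\geq1$. For (S5) see also [Mo, Lemma 3.1].

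**(S1)** Projections of markings and multicurves have diameter at most $c_0$.

**(S2)** If $Y\pitchfork W$, $\nu$ cuts $Y$ and $d_Y(\partial W,\nu)>c_0$, then $\nu$ cuts $W$ and $d_W(\partial Y,\nu)\le c_0$.

**(S3)** If $Y\subsetneq W$ and markings $\nu,\nu'$ satisfy $d_Y(\nu,\nu')>c_0$, then every geodesic from $\pi_W\nu$ to $\pi_W\nu'$ has a vertex $\gamma$ that does not cut $Y$. Any such vertex satisfies $d_W(\gamma,\partial Y)\le c_0$.

**(S4)** For markings $\nu,\nu'$, only finitely many $W$ have $d_W(\nu,\nu')>c_0$. For each $R$, only finitely many mapping classes $f$ have $\sup_Wd_W(\mu,f\mu)\le R$.

**(S5)** If $f$ is supported on $X$, and $W\perp X$ is not a boundary annulus of $X$, then $d_W(\nu,f\nu)\le c_0$ for every $\nu$ cutting $W$.

**(S6)** If $E\subseteq\mathrm{Mod}(S)$ is infinite, then $\pi_W(E\mu)$ is unbounded for some $W$.

For (S6), take a Hausdorff limit of distinct images of a curve of $\mu$, and a minimal sublamination of that limit. Let $W$ be the domain it fills, or the annulus about it if it is a curve.

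The triangle inequality gives
$$d_W(\mu,f\mu)\le 2\sup_Y d_Y(\mu,\sigma)<\infty\quad\text{if $f$ fixes a multicurve $\sigma$ that cuts $W$.}\tag{2.1}$$

An annular curve graph $\mathcal C(\beta)$ is isometric to $\mathbb R$ up to additive error, and signed displacement is a quasimorphism on the stabilizer of $\beta$.

For connected $\Lambda$, the group $A(\Lambda)$ is supported on $X_\Lambda$. A curve cuts $X_\Lambda$ if and only if it cuts some $X_v$ with $v\in\Lambda$. A domain disjoint from all these $X_v$ is disjoint from $X_\Lambda$.

### 2.3 Hierarchically hyperbolic groups

Let $(H,\mathfrak S)$ be an HHG. Write $x\approx_Uy$ if $d_U(x,y)$ is bounded independently of $U$ and of all varying parameters. We use three facts.

**(H1)** For $g$ of infinite order, the set $\mathrm{Big}(g)$ of domains to which $\langle g\rangle$ has unbounded projection is finite, nonempty and pairwise orthogonal. A power of $g$ fixes each of these domains and is loxodromic on it. The projections of $\langle g\rangle$ to all other domains are uniformly bounded. See [DHS, §6.1] and [DHS2, Theorem 3.1], or [HRSS, Proposition 2.17].

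**(H2)** Fix $U_0\in\mathfrak S$. For all $x,y\in H$ there is $w\in H$ with $w\approx_Uy$ for $U\sqsubseteq U_0$, with $w\approx_Ux$ for $U\perp U_0$, and with $w\approx_U1$ for all other $U$. This is the standard product region [BHS2, §5].

**(H3)** A bound on $\sup_Ud_U(x,y)$ gives a bound on the word distance $d(x,y)$. This is the uniqueness axiom.

## 3. The subsurface projections of $G$

Call a multicurve *standard* if each of its curves lies in some $\partial X_\Lambda$. There are finitely many of these. Choose $c\ge |V|c_0$ so that $d_W(\mu,\sigma)\le c$ whenever a standard multicurve $\sigma$ cuts $W$. **We assume $\ell_v\ge100c$ for all $v$.**

A *block* is a nontrivial product of powers of pairwise commuting generators. Its *letters* are the generators with nonzero exponent. We say that letters overlap when their supports do.

Suppose that $v$ commutes with every letter of a block $u$ and has exponent $e$ in $u$, possibly $e=0$. By (S5), every $\nu$ cutting $X_v$ satisfies
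$$d_{X_v}(v^e\nu,u\nu)\le c,\qquad\text{and so}\qquad d_{X_v}(\nu,u\nu)\ge99c\ \text{ if } e\ne0.\tag{3.1}$$
By (S2), if $X_v\pitchfork X_w$ and $\nu$ cuts $X_v$, then
$$d_{X_v}(\mu,\nu)>2c\quad\Longrightarrow\quad \nu\text{ cuts }X_w\text{ and }d_{X_w}(\mu,\nu)\le2c.\tag{3.2}$$

**Lemma 3.1.** *Let $K$ be a clique of $\Gamma$, so that $A(K)=\mathbb Z^K$.*

*(a) The projections of $A(K)\mu$ to domains other than the $X_v$, $v\in K$, and their boundary annuli are uniformly bounded.*

*(b) If $z_n\in\mathbb Z^K$, $|z_n|\to\infty$ and $z_n/|z_n|\to\theta$, then $z_n$ converges to a point $P(\theta)\in\partial\mathrm{Mod}(S)$. Its support consists of the $X_v$ with $\theta_v\neq0$ and some of their boundary annuli. Its term in $X_v$ has weight proportional to $\ell_v|\theta_v|$, and is the attracting or repelling point of $v$ according to the sign of $\theta_v$. In particular $P$ is injective.*

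*Proof.* By (H1) and (S5), $\mathrm{Big}(f_v)$ consists of $X_v$ and possibly some of its boundary annuli. Part (a) follows from (H1) and the triangle inequality.

For (b), the projection to $X_v$ is given by (3.1). On a boundary annulus with core $\beta$, signed displacement is a quasimorphism on $\mathbb Z^K$, hence linear up to bounded error. The coefficient of $v$ vanishes unless $\beta\subseteq\partial X_v$. So all the required ratios converge. ∎

### 3.1 Chains

A *chain* is a sequence of blocks $u_1,\dots,u_n$, with a chosen letter $v_i$ of each $u_i$, such that $v_i$ overlaps $v_{i+1}$. We write
$$g_i=u_1\cdots u_i,\qquad Y_i=g_{i-1}X_{v_i}=g_iX_{v_i}.$$
The next lemma is a version of the ping-pong arguments of [CLM, Ru].

**Lemma 3.2.** *Consider a chain. In (a) and (b), suppose that $\nu$ cuts $Y_l$.*

*(a) If $d_{Y_l}(g_{l-1}\mu,\nu)>2c$, then for all $i<l$, $\nu$ cuts $Y_i$ and $d_{Y_i}(g_i\mu,\nu)\le2c$.*

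*(b) If $d_{Y_l}(g_l\mu,\nu)>2c$, then for all $i>l$, $\nu$ cuts $Y_i$ and $d_{Y_i}(g_{i-1}\mu,\nu)\le2c$.*

*(c) For $j<i\le l$, both $d_{Y_i}(g_j\mu,g_{i-1}\mu)$ and $d_{Y_i}(g_i\mu,g_l\mu)$ are at most $2c$, and $d_{Y_i}(g_j\mu,g_l\mu)\ge95c$. The $Y_i$ are distinct.*

*Proof.* Translating (3.2) by $g_{l-1}$ gives (a) for $i=l-1$. Then (3.1) gives $d_{Y_{l-1}}(g_{l-2}\mu,\nu)\ge97c$, and we continue by induction. Part (b) is symmetric.

The estimates in (c) follow on taking $\nu=g_l\mu$ and $\nu=g_j\mu$. For $i<l$, the markings $g_{l-1}\mu$ and $g_l\mu$ are at most $4c$ apart in $Y_i$ and at least $99c$ apart in $Y_l$. So $Y_i\ne Y_l$. ∎

An *initial letter* of $g\in G$ is a generator $v$ such that some geodesic word for $g$ begins with $v^{\pm1}$. For $\Lambda\subseteq V$, each $g$ factors uniquely as $p_\Lambda(g)\,r$, where $p_\Lambda(g)\in A(\Lambda)$ and $r$ has no initial letter in $\Lambda$.

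Every $g\neq1$ is the product of a chain in which the letters of $u_1$ are the initial letters of $g$. This is the Cartier–Foata normal form. Write $g$ with the fewest syllables, let $u_1$ collect all syllables that can be commuted to the front, and repeat. Each letter of $u_{i+1}$ then overlaps a letter of $u_i$, so we may choose $v_n,v_{n-1},\dots,v_1$ in that order. In particular, Lemma 3.2(c) shows that $\phi$ is injective.

**Lemma 3.3.** *Consider an infinite chain in which every letter of $u_i$ overlaps every letter of $u_{i+1}$, and every letter that occurs does so infinitely often. Let $\Lambda$ be the set of these letters and $Z=X_\Lambda$. Then $\sup_id_Z(\mu,\partial Y_i)=\infty$.*

*In particular, $A(\Lambda)$ has unbounded orbits in $\mathcal C(X_\Lambda)$ for every connected $\Lambda$ with $|\Lambda|\geq2$.*

*Proof.* Suppose that all letters of $\Lambda$ occur strictly between positions $i$ and $j$. We claim that every curve $\gamma$ in $Z$ cuts $Y_i$ or $Y_j$.

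Suppose not, and let $w$ be a letter of $u_l$ with $i<l<j$. Replacing $v_l$ by $w$ gives another chain. If $\gamma$ cut $g_{l-1}X_w$, its projection there would be more than $2c$ from that of $g_{l-1}\mu$ or that of $g_l\mu$. By Lemma 3.2 it would then cut $Y_i$ or $Y_j$. Hence $g_{l-1}^{-1}\gamma$ cuts the support of no letter of $u_l$, and is fixed by $u_l$. By induction on $l$, the curve $g_i^{-1}\gamma$ in $Z$ cuts no $X_w$ with $w\in\Lambda$. This is impossible, proving the claim.

Choose $i_1<\dots<i_m$ with all letters occurring between consecutive indices. By Lemma 3.2(c) and (S3), a geodesic from $\pi_Z\mu$ to $\pi_Z(g_{i_m}\mu)$ has, for each $k$, a vertex that does not cut $Y_{i_k}$. These vertices are distinct by the claim, so one of them is at distance at least $m-1$ from the start. This proves the first assertion.

For the second, use a periodic walk through all vertices of the overlap graph of $\Lambda$. ∎

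### 3.2 Reduced multicurves

Call a multicurve $\sigma$ *reduced* if
$$d_{X_v}(v^e\mu,\sigma)>10c\quad\text{whenever $\sigma$ cuts $X_v$ and $e\ne0$.}$$
Standard multicurves are reduced. Let $V_\sigma$ be the set of $v$ such that $\sigma$ does not cut $X_v$. The group $A(V_\sigma)$ fixes every curve of $\sigma$ and every complementary component.

**Proposition 3.4.** *There is a constant $D$ such that the following hold.*

1. *Every multicurve has a reduced $G$-translate.*
2. *If $\sigma$ is reduced, its stabilizer in $G$ is $A(V_\sigma)$.*
3. *If $\sigma=\partial W$ is reduced, then $d_W(g\mu,\,p_{V_\sigma}(g)\mu)\le D$ for all $g\in G$.*
4. *If $\sigma=\partial W$ is reduced and $\operatorname{diam}\pi_W(G\mu)>D$, then $W$ is $X_\Lambda$ or a boundary annulus of $X_\Lambda$, for some component $\Lambda$ of $V_\sigma$.*

*Proof.* (1) Suppose that no translate of $\sigma_0$ is reduced. Given $\sigma_{i-1}$, let $B_i$ be the set of $v$ such that $\sigma_{i-1}$ cuts $X_v$ and
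$$d_{X_v}(v^{e_v}\mu,\sigma_{i-1})\le11c\quad\text{for some }e_v\ne0.$$
Call $v\in B_i$ *sharp* if this holds with $10c$ in place of $11c$. By assumption $B_i$ has a sharp element. Every $v\in B_i$ has $d_{X_v}(\mu,\sigma_{i-1})\ge89c$, so $B_i$ is a clique by (3.2). Put $u_i=\prod_{v\in B_i}v^{e_v}$ and $\sigma_i=u_i^{-1}\sigma_{i-1}$.

We claim that each sharp $w\in B_{i+1}$ overlaps a sharp element of $B_i$. If $w\in B_i$, then (3.1) gives $d_{X_w}(\mu,\sigma_i)\le12c$, which is impossible. If $w\notin B_i$ commutes with all of $B_i$, then (3.1) and sharpness give $w\in B_i$, again a contradiction. So $w$ overlaps some $v\in B_i$. By (3.2), $d_{X_v}(\mu,\sigma_i)\le2c$. Hence $d_{X_v}(v^{e_v}\mu,\sigma_{i-1})\le3c$, and $v$ is sharp.

Thus, for every $n$, the blocks $u_1,\dots,u_n$ can be made into a chain. Its $n$ distinct domains satisfy $d_{Y_i}(g_{i-1}\mu,\sigma_0)\geq89c$, and hence $d_{Y_i}(\mu,\sigma_0)\ge87c$ by Lemma 3.2(c). For large $n$ this contradicts (S4), applied to a marking whose base contains $\sigma_0$.

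(2) Let $r\ne1$ have no initial letter in $V_\sigma$, and write it as a chain $u_1\cdots u_n$. We must show that $r\sigma\ne\sigma$. The multicurve $\sigma$ cuts $Y_1=X_{v_1}$. Since it is reduced,
$$d_{Y_1}(u_1\mu,\sigma)>9c.\tag{3.3}$$
If $n=1$, then $r\sigma\ne\sigma$ by (3.1). If $n\ge2$, Lemma 3.2(b) shows that $r^{-1}\sigma$ cuts $X_{v_n}$ and that $d_{X_{v_n}}(u_n^{-1}\mu,r^{-1}\sigma)\le2c$. So $r^{-1}\sigma$ is not reduced, and differs from $\sigma$.

(3) Since $A(V_\sigma)$ fixes $W$, it suffices to bound $d_W(\mu,r\mu)$ for $r$ as in (2). We have (3.3) and $d_{Y_1}(u_1\mu,r\mu)\le2c$. As $\partial W$ cuts $Y_1$, there are two cases.

* If $W\pitchfork Y_1$, then (S2) gives $d_W(\partial Y_1,r\mu)\le c$. So $d_W(\mu,r\mu)\le2c$.
* If $W\subsetneq Y_1$, a geodesic from $\pi_{Y_1}(u_1\mu)$ to $\pi_{Y_1}(r\mu)$ stays more than $c$ away from $\partial W$. So $d_W(u_1\mu,r\mu)\le c$ by (S3). Lemma 3.1(a) bounds $d_W(\mu,u_1\mu)$.

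(4) The group $A(V_\sigma)$ is the direct product of the $A(\Lambda)$ over the components $\Lambda$ of $V_\sigma$. It fixes each $\partial X_\Lambda$. Since $\partial W$ does not cut $X_\Lambda$, each $X_\Lambda$ is equal to, nested in, or disjoint from $W$.

If some $X_\Lambda\subsetneq W$, then (2.1) bounds $\pi_W(A(V_\sigma)\mu)$ uniformly. If every $X_\Lambda$ is disjoint from $W$ and none has $W$ as a boundary annulus, then (S5) does so. Now apply (3) and enlarge $D$. ∎

**Corollary 3.5.** *Suppose that $G$ contains a nontrivial multitwist $\tau$ about curves of a reduced multicurve $\sigma$. Then $\phi$ has Koberda type, and every curve about which $\tau$ twists belongs to $\mathcal A$.*

*Proof.* By Proposition 3.4(2), $\tau\in A(V_\sigma)$. It is central there, since $A(V_\sigma)$ fixes each curve of $\sigma$. The centre of a right-angled Artin group is generated by a clique, so $\tau$ is a block. A block of CLM type has a pseudo-Anosov component. A block of Koberda type is a multitwist about curves of $\mathcal A$. ∎

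## 4. Boundary twisting

The next lemma generalizes the computations of [Mo, §§4–5], which also use the circle at infinity.

**Lemma 4.1.** *Let $\Lambda$ be connected with $|\Lambda|\ge2$, and let $\beta$ be a boundary curve of $Z=X_\Lambda$. Suppose that $Z$ lies on only one side of $\beta$, or that $\phi$ has Koberda type. Then $A(\Lambda)$ has unbounded orbits in $\mathcal C(\beta)$.*

*Proof.* Choose a lift $\tilde\beta\subset\mathbb H^2$ and an adjacent lift of $Z$. Let $I^+$ be the open arc of $\partial\mathbb H^2$ on that side of $\tilde\beta$, and $I^-$ the opposite arc. Identify both with $\mathbb R$ by orthogonal projection to $\tilde\beta$. A pair $(x^-,x^+)\in I^-\times I^+$ determines a vertex of $\mathcal C(\beta)$, and $x^+-x^-$ defines a quasi-isometry $\mathcal C(\beta)\to\mathbb R$.

For $v\in\Lambda$, represent $f_v$ by a homeomorphism that is the identity outside $Z$. Let $\tilde f_v$ be its lift fixing $\tilde\beta$ pointwise. These lifts generate a group $H$ that acts on $I^\pm$ by increasing homeomorphisms and induces the action of $A(\Lambda)$ on $\mathcal C(\beta)$.

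Fix an endpoint $e$ of $\tilde\beta$. Let $\Sigma$ be the set of $x\in I^+$ such that the geodesic $(e,x)$ projects to a simple geodesic in $Z$. This set is nonempty, as one sees by spinning an essential arc. It is closed in $I^+$ and $H$-invariant, because it is defined by non-linking conditions on endpoints.

*The group $H$ has no fixed point in $\Sigma$.* Otherwise $A(\Lambda)$ preserves a simple geodesic in $Z$. Either this geodesic is an essential proper arc of $Z$, or it accumulates on a compact minimal lamination in $Z$. In both cases, a finite-index subgroup of $A(\Lambda)$ preserves a curve in $Z$ or a minimal lamination filling $Z$. That curve or lamination has nonempty bounded projection to some $X_v\subsetneq Z$ with $v\in\Lambda$. This contradicts $\ell_v>0$.

It follows that every $H$-orbit in $\Sigma$ is unbounded above, since a finite supremum would be a fixed point. If $Z$ lies on only one side of $\beta$, then $H$ fixes pointwise the lift of the complementary component on the other side. So it fixes a point of $I^-$, and $x^+-x^-$ is unbounded on an orbit.

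In Koberda type, invert generators so that all are twists in the same direction. Each $\tilde f_v$ acts on the circle as an earthquake fixing $\tilde\beta$. For the appropriate choice of direction, $\tilde f_v(x)\ge x$ on $I^+$ and $\tilde f_v(x)\le x$ on $I^-$.

Take $x^+\in\Sigma$. If its orbit under positive words had finite supremum $s$, then $s\le\tilde f_v(s)\le s$ for all $v$, giving a fixed point in $\Sigma$. So positive words increase $x^+$ without bound, and they never increase $x^-$. ∎

**Proof of Theorem C.** Let $\phi$ be untwisted, and let $\Lambda$ be connected with $|\Lambda|\geq2$. By Lemma 4.1, $X_\Lambda$ lies on both sides of each of its boundary curves. So $X_\Lambda=S\setminus\partial X_\Lambda$. In genus zero this forces $X_\Lambda=S$. In Koberda type, Lemma 4.1 gives $X_\Lambda=S$ directly. In these two cases $\phi$ is therefore filling. Conversely, a filling embedding is vacuously untwisted.

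In either type, no support is disjoint from $X_\Lambda$. So two distinct non-adjacent vertices of $\Gamma$ have no common neighbour. Thus $\Gamma$ is a disjoint union of cliques, and $G$ is a free product of free abelian groups.

It remains to construct the examples. Let $S$ be closed of genus $g\ge5$. View it as the orientation cover of the sphere $N$ with $g+1$ crosscaps, with orientation-reversing deck involution $\iota$. The cores of three crosscaps have preimages $\beta,\beta_1,\beta_2$. These are disjoint curves with connected complement. The domains $X_i=S\setminus(\beta\cup\beta_i)$, $i=1,2$, overlap and fill $S\setminus\beta$.

The quotient $X_i/\iota$ is a twice-punctured non-orientable surface of genus at least $4$, so it carries a pseudo-Anosov map [Pe]. A power of this map extends to $N$ by the identity on the two crosscaps. Its orientation-preserving lift $f_i$ is supported and pseudo-Anosov on $X_i$, and commutes with $\iota$.

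Since $\iota$ reverses orientation, it exchanges the ends of $\mathcal C(\beta)$. So for each $R$, the set of points that $\iota$ moves by at most $R$ is bounded. This set is invariant under $\langle f_1,f_2\rangle$. Large powers of $f_1,f_2$ therefore define an untwisted embedding that is not filling. ∎

## 5. The obstruction for arbitrary HHG structures

For $a\in V$, let $\mathcal O_a$ be the set of domains of $S$ that are equal to or disjoint from $X_a$. Let $C=A(\operatorname{st}a)$ be the centralizer of $a$, where $\operatorname{st}a$ is the star of $a$ in $\Gamma$. The group $C$ preserves $\mathcal O_a$.

**Proposition 5.1.** *Suppose that $\phi$ has a boundary map for some HHG structure $\mathfrak S$ on $G$. Then there is $Q\subseteq G$ such that $G=CQ$ and $\pi_W(Q\mu)$ is bounded for each $W\in\mathcal O_a$.*

Steps 1 and 2 compare $C$ with a product region of $\mathfrak S$. For general results of this kind, see [AH].

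*Proof.* We use $U$ for domains of $\mathfrak S$ and $W$ for domains of $S$. Let $\mathrm{Big}(a)=\{U_1,\dots,U_r\}\subseteq\mathfrak S$. The group $C$ permutes these domains; let $C_0$ be the finite-index subgroup fixing each of them. Choose a positive power $b$ of $a$ in $C_0$. It is loxodromic on each $\mathcal C(U_i)$.

**Step 1: a line that moves only in $U_1$.** Use (H1) and apply (H2) successively to $U_1,\dots,U_r$. For each $\mathbf j\in\mathbb Z^r$ we obtain $y(\mathbf j)\in G$ with
$$y(\mathbf j)\approx_{U_i}b^{j_i},\qquad y(\mathbf j)\approx_U1\quad\text{for }U\notin\mathrm{Big}(a).$$
Let $s$ range over a finite generating set of $C_0$. Since $s$ commutes with $b$, the element $sy(\mathbf j)$ satisfies the same estimates. By (H3), $y(\mathbf j)^{-1}s\,y(\mathbf j)$ takes finitely many values. So the $y(\mathbf j)$ lie in finitely many right cosets of the centralizer of $C_0$.

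That centralizer is $A(K)$, where $K=\bigcap_{v\in\operatorname{st}a}\operatorname{st}v$ is a clique containing $a$. After moving each $y(\mathbf j)$ a bounded distance, we may assume that $y(\mathbf j)\in A(K)\cap C_0$.

Now $y(\mathbf j)y(\mathbf j')$ satisfies the estimates for $\mathbf j+\mathbf j'$. By (H3), the map $y:\mathbb Z^r\to\mathbb Z^K$ is additive up to bounded error, so it is at bounded distance from a real linear map. Also $y(n,\dots,n)$ is boundedly close to $b^n$. After renumbering the $U_i$, the elements $z_n=y(n,0,\dots,0)$ therefore satisfy
$$z_n=n\theta+O(1)\ \text{ with }\theta_a>0,\qquad z_n\approx_{U_1}b^n,\qquad z_n\approx_U1\ \text{ for }U\ne U_1.$$

**Step 2: construction of $Q$.** Let $x\in G$. By (H2) there are $w_n\in G$, $n\in\mathbb Z$, with $w_n\approx_Ux$ for $U\perp U_1$ and $w_n\approx_Uz_n$ for all other $U$. By (H3), $d(w_n,w_{n+1})$ is bounded independently of $n$ and $x$. Also $d(w_n,z_n)$ is bounded in terms of $x$ alone.

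Write $p_{\{a\}}(g)=a^{e(g)}$. The function $e$ is $1$-Lipschitz on the Cayley graph, and it changes only along edges contained in $C$. As $e(z_n)=n\theta_a+O(1)$, the sequence $e(w_n)$ is not constant. Hence some $w_n$ is uniformly close to $C$, and so to $C_0$. This gives $h\in C_0$ with $h\approx_Ux$ for all $U\perp U_1$.

Choose $j$ minimizing $d_{U_1}(z_j,h^{-1}x)$, and put $q=z_j^{-1}h^{-1}x$. Let $Q$ be the set of elements $q$ obtained in this way. Then $G=CQ$.

For $q\in Q$ we have $q\approx_U1$ when $U\perp U_1$. Moreover $\pi_{U_1}(1)$ is, up to uniform error, a nearest point to $\pi_{U_1}(q)$ on the quasi-axis $\pi_{U_1}\langle b\rangle$. By hyperbolicity,
$$d_{U_1}(1,b^nq)=d_{U_1}(1,b^n)+d_{U_1}(1,q)+O(1),\qquad b^nq\approx_Ub^n\ \text{ for }U\perp U_1.\tag{5.1}$$
In particular, as $n\to\pm\infty$, the projections $\pi_{U_1}(b^nq)$ tend to the fixed points $\xi^\pm\in\partial\mathcal C(U_1)$ of $b$, uniformly in $q$.

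**Step 3: convergence in $\partial G$.** By (H1), $b^n$ converges to points $p^\pm\in\partial G$ as $n\to\pm\infty$. We claim that
$$b^{n_m}q_m\to p^\pm\quad\text{whenever $q_m\in Q$ and $n_m\to\pm\infty$.}\tag{5.2}$$
This follows from (5.1) if $r=1$, or if $\pi_{U_1}(Q)$ is bounded. We rule out the remaining case.

Suppose that $r\ge2$ and that $d_{U_1}(1,q_m)\ge m^2$ for some $q_m\in Q$. The $z_n$ have bounded projection to $U_2$, whereas $b$ is loxodromic there. So $\theta_t\neq0$ for some $t\in K\setminus\{a\}$.

By (5.1), $b^{\pm m}q_m$ converges to the point $\xi^\pm\in\partial G$ supported on $U_1$ alone. So does $z_{\pm m}$. By the existence of a boundary map and Lemma 3.1, $b^{\pm m}q_m\to P(\pm\theta/|\theta|)$ in $\partial\mathrm{Mod}(S)$. Hence $\pi_{X_t}(b^mq_m\mu)$ and $\pi_{X_t}(b^{-m}q_m\mu)$ converge to different points of $\partial\mathcal C(X_t)$. But they are within $c$ of each other by (3.1). This contradiction proves (5.2).

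**Step 4: bounded projections.** By (5.2), the sequences $b^{n_m}q_m$ converge in $\partial\mathrm{Mod}(S)$ to $P^\pm=\lim_{n\to\pm\infty}f_a^n$. The supports of $P^\pm$ consist of $X_a$ and some of its boundary annuli.

The set $\pi_{X_a}(G\mu)$ lies in a bounded neighbourhood of $\pi_{X_a}(\langle b\rangle\mu)$. This is clear when $X_a$ is an annulus. Otherwise it follows from Proposition 3.4(3), since $V_{\partial X_a}=\operatorname{st}a$. So if $\pi_{X_a}(Q\mu)$ were unbounded, we could choose $q_m\in Q$ and $n_m$ tending to $+\infty$ or to $-\infty$ with $\pi_{X_a}(b^{n_m}q_m\mu)$ bounded. This contradicts convergence to $P^\pm$.

Now let $W\perp X_a$. Then $W$ belongs to the support of $P^+$ or is disjoint from all its members. So every sequence $q_m\in Q$ satisfies
$$d_W(\mu,b^mq_m\mu)=O\big(d_{X_a}(\mu,b^mq_m\mu)\big)=O(m).$$
Since $b$ fixes $W$, this gives $d_W(\mu,q_m\mu)=O(m)$. As the sequence was arbitrary, $\pi_W(Q\mu)$ is bounded. ∎

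**Proposition 5.2.** *Suppose that $\phi$ has a boundary map for some HHG structure. If $\phi$ has CLM type, it is untwisted. If it has Koberda type, it is closed.*

*Proof.* Let $\Lambda$ be connected with $|\Lambda|\ge2$, and put $Z=X_\Lambda$. Suppose that $A(\Lambda)$ has unbounded orbits in $\mathcal C(\beta)$ for some $\beta\subseteq\partial Z$. We will find in $G$ a multitwist about $\partial Z$ that twists about $\beta$. By Corollary 3.5 and Lemma 4.1, this proves both statements.

An unbounded quasimorphism has nonzero homogenization, so some $g\in A(\Lambda)$ is loxodromic on $\mathcal C(\beta)$. Consider $\mathrm{Big}(g)$ in $\mathrm{Mod}(S)$. By (2.1) and (S5), each of its members is equal to $Z$, nested in $Z$, or a boundary annulus of $Z$.

Fix $a\in\Lambda$. By Lemma 3.3, we may conjugate $g$ in $A(\Lambda)$ so that $d_Z(\partial W,\partial X_a)>c$ for every $W\in\mathrm{Big}(g)$ with $W\subsetneq Z$. Then $\mathrm{Big}(g)\cap\mathcal O_a$ consists of boundary annuli of $Z$.

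Choose multitwists $\tau_m$ about $\partial Z$ so that $\tau_m\mu$ is boundedly close to $g^m\mu$ in each boundary annulus of $Z$. By (H1), (2.1) and (S5),
$$\sup\{d_W(g^m\mu,\tau_m\mu):m\geq1,\ W\in\mathcal O_a\}<\infty.$$
Using Proposition 5.1, write $g^m=h_mq_m$ with $h_m\in C$ and $q_m\in Q$. Put $k_m=h_m^{-1}\tau_m$. We check that for each fixed domain $W$, the sequence $\pi_W(k_m\mu)$ is bounded.

* If $W\in\mathcal O_a$, then $d_W(q_m\mu,k_m\mu)=d_{h_mW}(g^m\mu,\tau_m\mu)$ is bounded, and so is $\pi_W(Q\mu)$.
* If $\partial X_a$ cuts $W$, apply (2.1), since $k_m$ fixes $\partial X_a$.
* Otherwise $W\subsetneq X_a$. Write $k_m=a^{j_m}k_m'$, where $k'_m$ fixes every curve in $X_a$. The $j_m$ are bounded, by the first case applied to $X_a$. Now apply (2.1) to $k'_m$ and the finitely many domains $a^{-j_m}W$.

By (S6), the set $\{k_m\}$ is finite. So for some $m_0$ and infinitely many $m$,
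$$\tau_m\tau_{m_0}^{-1}=h_mh_{m_0}^{-1}\in G.$$
For large $m$ this multitwist twists about $\beta$. ∎

## 6. Untwisted embeddings

**Proposition 6.1.** *An untwisted embedding of either type has an injective boundary map for every standard structure.*

*Proof.* By Theorem C, $G$ is the free product of the groups $A(K)$ over the maximal cliques $K$. Each element is uniquely an *alternating word*, meaning a product of blocks in which consecutive blocks lie in different factors. Any choice of letters makes such a word a chain.

Let $M$ consist of the following two kinds of points, with the stated notion of convergence $x_n\rightsquigarrow\omega$.

* *Infinite alternating words $\omega$.* We require that each finite prefix of $\omega$ is a prefix of $x_n$ for large $n$.
* *Pairs $\omega=(hA(K),\theta)$*, with $K$ a maximal clique and $\theta\in\mathbb R^K$ a unit vector. We require that $z_n=p_K(h^{-1}x_n)$ satisfies $|z_n|\to\infty$ and $z_n/|z_n|\to\theta$.

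This notion is $G$-equivariant. By a diagonal argument, every sequence that leaves all finite sets has a subsequence converging to a point of $M$.

We construct injections $J:M\to\partial G$ and $\Phi:M\to\partial\mathrm{Mod}(S)$ such that $x_n\rightsquigarrow\omega$ implies both $x_n\to J(\omega)$ and $\phi(x_n)\to\Phi(\omega)$. This suffices. Indeed, if $x_n\to p\in\partial G$, then every subsequential limit $\omega\in M$ has $J(\omega)=p$. So $J$ is bijective, and $\Phi J^{-1}$ is an injective boundary map.

**The map $J$.** A standard structure comes from a family $\mathcal R$ of subsets of $V$ that contains $V$ and all vertex links and is closed under intersection. Its domains are parallelism classes of cosets $gA(\Lambda)$ with $\Lambda\in\mathcal R$. Its projections are gate maps, and orthogonal domains span products. The hyperbolic space of a coset is quasi-isometric to its Cayley graph with all proper subcosets of types in $\mathcal R$ coned off. When $|\Lambda|=1$ it is the line, up to additive error [BHS1, §8].

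Let $\omega=(hA(K),\theta)$ with $|K|\ge2$. Every proper subset of $K$ is an intersection of links. So the coordinate lines of $hA(K)$ are pairwise orthogonal domains, and every other domain orthogonal to one of them is uniformly bounded. Let $J(\omega)$ be the sum of the appropriate ends of these lines, with weights proportional to $|\theta_v|$.

Every other $\omega$ is represented by a geodesic ray passing through infinitely many cut vertices of the Cayley graph. Let $\Lambda_\omega$ be the set of generators used infinitely often by this ray. Let $\Lambda$ be the smallest member of $\mathcal R$ containing $\Lambda_\omega$. The ray eventually lies in a coset $F$ of $A(\Lambda)$, and no domain is orthogonal to $F$.

Choose successive cut vertices $y_1,y_2,\dots\in F$ on the ray so that each $y_i^{-1}y_{i+1}$ involves all of $\Lambda_\omega$. By minimality of $\Lambda$, no coned-off coset contains two of them. A path in the coned-off graph between the two sides of $y_i$ must visit $y_i$ or the cone point of a coset containing $y_i$. Hence, when $x_n\rightsquigarrow\omega$, the gates of $x_n$ converge to a point $J(\omega)\in\partial\mathcal C(F)$ depending only on $\omega$. Different such $\omega$ with the same $F$ are separated by a cut vertex, so they have different limits. Thus $J$ is injective.

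**Two estimates.** Every subset of $V$ that is not a clique is connected. By Proposition 3.4(3),(4) and untwistedness, we may enlarge $D$ so that the following holds.

**(†)** If $\partial W$ is reduced and $\Lambda=V_{\partial W}$ is not a clique, then $W=X_\Lambda$ or $\operatorname{diam}\pi_W(G\mu)\le D$.

Next let $K$ be a maximal clique and $v\in K$. We claim that
$$d_W(x\mu,\,p_K(x)\mu)\le2D\qquad\text{for all }x\in G,\ W\in\mathcal O_v.\tag{6.1}$$
Since $A(K)$ preserves $\mathcal O_v$, we may assume that $p_K(x)=1$. Write $W=hW_0$ with $\partial W_0$ reduced, and put $\Lambda=V_{\partial W_0}$. As $v$ fixes $\partial W$, Proposition 3.4(2) gives $h^{-1}vh\in A(\Lambda)$.

If $\Lambda$ is a clique, the free product structure forces $\Lambda\subseteq K$ and $h\in A(K)$. Then $p_\Lambda(h^{-1}x)=p_\Lambda(h^{-1})$, and (6.1) follows from Proposition 3.4(3).

If $\Lambda$ is not a clique, then (†) gives (6.1) unless $W=hX_\Lambda$. But $hX_\Lambda$ is not disjoint from $X_v$, by Theorem C. Nor does it equal $X_v$, since the stabilizer of its boundary is non-abelian, while that of $\partial X_v$ is $A(K)$. This proves (6.1).

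**The map $\Phi$.** For $\omega=(hA(K),\theta)$, set $\Phi(\omega)=hP(\theta)$. Choose $v$ with $\theta_v\ne0$. All domains that enter the definition of convergence to $P(\theta)$ lie in $\mathcal O_v$. So Lemma 3.1 and (6.1) show that $x_n\rightsquigarrow\omega$ implies $\phi(x_n)\to\Phi(\omega)$.

Now let $\omega=u_1u_2\cdots$. After translating, assume that each of its letters occurs infinitely often. Let $\Lambda$, $Z$ and $Y_i$ be as in Lemma 3.3. If $x_n\rightsquigarrow\omega$ and $i$ is fixed, then $d_{Y_i}(\mu,x_n\mu)\ge95c$ for large $n$. By (S3), geodesics from $\pi_Z\mu$ to $\pi_Z(x_n\mu)$ then pass within $c$ of $\pi_Z(\partial Y_i)$.

Since $\sup_i d_Z(\mu,\partial Y_i)=\infty$, the Gromov products of the points $\pi_Z(x_n\mu)$ tend to infinity. So they converge to a point of $\partial\mathcal C(Z)$. Interleaving two sequences shows that this point depends only on $\omega$; call it $\Phi(\omega)$. The only domains disjoint from $Z$ are its boundary annuli, and $G\mu$ has bounded projection to these by (†). Hence $\phi(x_n)\to\Phi(\omega)$.

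**Injectivity of $\Phi$.** Two points on the same coset $hA(K)$ have different images by Lemma 3.1. Each of these images has some $hX_v$, $v\in K$, in its support. If $x_n\rightsquigarrow\omega'$ and $\omega'$ is not on this coset, then $p_K(h^{-1}x_n)$ is eventually constant. By (6.1), no such $hX_v$ lies in the support of $\Phi(\omega')$.

Finally, suppose that distinct infinite words $\omega,\omega'$ have images with the same support $Z$. Let $g_l,g'_l$ be their prefixes. Fix $i$ beyond the first position where they differ, and large enough that the domain $Y_i$ of $\omega$ is nested in $Z$. For large $l$, the block $u_i$ survives in the alternating word for $(g'_l)^{-1}g_l$. So $d_{Y_i}(g'_l\mu,g_l\mu)\ge95c$. By (S3), geodesics from $\pi_Z(g'_l\mu)$ to $\pi_Z(g_l\mu)$ meet a fixed bounded set. The two limits are therefore different. ∎

## 7. Closed curve systems

**Proposition 7.1.** *If a Koberda embedding is closed, then it has an injective boundary map for some HHG structure, and $G$ is hierarchically quasiconvex.*

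*Proof.* In the usual HHG structure on $\mathrm{Mod}(S)$ [BHS2, §11], the index set consists of possibly disconnected subsurfaces. We regard these as nonempty families of pairwise disjoint domains. The disconnected ones have uniformly bounded curve graphs.

Let $\mathfrak T$ consist of those subsurfaces all of whose boundary curves lie in $G\mathcal A$. Keep the same relations, curve graphs and relative projections, and project $g\in G$ to $\pi_W(g\mu)$. We show that $(G,\mathfrak T)$ is an HHG, using the axioms of [BHS2, Definition 1.1]. Two facts are needed.

**(a)** *Every domain $W$ with $\operatorname{diam}\pi_W(G\mu)>D$ is a translate of some $X_\Lambda$, and so belongs to $\mathfrak T$.* This follows from Proposition 3.4(1),(4) and closedness.

**(b)** *If $\sigma$ is reduced and $\alpha\in G\mathcal A$ does not cross $\sigma$, then $\alpha=h\alpha_v$ with $v\in V_\sigma$ and $h\in A(V_\sigma)$.* To see this, write $\alpha=g\alpha_v$. The twist $gvg^{-1}$ fixes $\sigma$, so it lies in $A(V_\sigma)$. It therefore equals its image under the retraction $\rho:G\to A(V_\sigma)$ that kills the other generators. Hence $v\in V_\sigma$ and $\alpha=\rho(g)\alpha_v$.

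*Cofiniteness.* If the curve $\alpha$ in (b) belongs to $\sigma$, then $h$ fixes it, so $\alpha\in\mathcal A$. Thus every multicurve in $G\mathcal A$ has a translate contained in $\mathcal A$. So $\mathfrak T$ has finitely many $G$-orbits.

*Inherited axioms.* The set $\mathfrak T$ contains $S$. For nested $U\sqsubseteq W$ in $\mathfrak T$, the orthogonal complement of $U$ in $W$, if nonempty, has boundary in $\partial U\cup\partial W$ and so belongs to $\mathfrak T$. Hence the nesting, orthogonality, consistency, finite complexity and bounded geodesic image axioms are inherited. The projections are uniformly coarsely Lipschitz. Uniqueness follows from (a), (S4) and the injectivity of $\phi$.

*Quasiconvex images.* For annuli $W\in\mathfrak T$, the set $\pi_W(G\mu)$ is coarsely all of $\mathcal C(W)$. By Proposition 3.4, it remains to treat non-annular $W=X_\Lambda$, where $\Lambda$ is a component of $V_{\partial W}$. Then $\pi_W(G\mu)$ lies within $D$ of $\pi_W(A(\Lambda)\mu)$.

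Write $g\in A(\Lambda)$ as a chain. By Lemma 3.2(c) and (S3), a geodesic from $\pi_W\mu$ to $\pi_W(g\mu)$ has, for each $i$, a vertex within $2c$ of both $\pi_W(g_{i-1}\mu)$ and $\pi_W(g_i\mu)$. Consecutive such vertices are at most $4c$ apart, and the first and last are near the endpoints. So the whole geodesic stays uniformly close to $\pi_W(A(\Lambda)\mu)$.

*Large links.* For disconnected $W$ use its components; for annuli there is nothing to prove. Let $W\in\mathfrak T$ be a non-annular domain and $x,y\in G$. Fix a geodesic from $\pi_W(x\mu)$ to $\pi_W(y\mu)$. By (S3), each domain $T\subsetneq W$ with $d_T(x\mu,y\mu)>\max(c,D)$ is not cut by some vertex $\gamma$ of this geodesic. It suffices to cover the $T$ belonging to a given $\gamma$ by at most $|V|$ members of $\mathfrak T$ that are properly nested in $W$ and not cut by $\gamma$.

Translate so that $\sigma=\gamma\cup\partial W$ is reduced. By (a), $T$ is filled by a connected family of curves of $G\mathcal A$, none of which crosses $\sigma$. By (b), the annulus about each of these curves is contained in $X_\Lambda$ for some component $\Lambda$ of $V_\sigma$. These $X_\Lambda$ are pairwise disjoint, so a single one contains $T$. It belongs to $\mathfrak T$ by closedness. It contains $T$ and is not cut by $\gamma\cup\partial W$, so it is properly nested in $W$. There are at most $|V|$ components $\Lambda$, as required.

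*Partial realization.* It suffices to consider pairwise disjoint domains $W_j\in\mathfrak T$ and points $p_j\in\pi_{W_j}(G\mu)$. Translate so that $\sigma=\bigcup_j\partial W_j\subseteq\mathcal A$.

For non-annular $W_j$, Proposition 3.4(3) gives $x_j\in A(V_{\partial W_j})$ with $\pi_{W_j}(x_j\mu)$ within $D$ of $p_j$. Delete from $x_j$ the generators whose curves are not essential in $W_j$; they act trivially on $\mathcal C(W_j)$. The product of the resulting $x_j$ realizes all non-annular coordinates. The cores of the annular $W_j$ lie in $\mathcal A$. Multiplying by powers of the corresponding generators realizes the annular coordinates too, up to uniform error.

The resulting element $x$ fixes every curve of $\sigma$. So $d_W(x\mu,\partial W_j)\le c$ whenever $\partial W_j$ cuts $W$. This is the remaining requirement of the axiom.

Thus $(G,\mathfrak T)$ is an HHG.

*The boundary map.* To form the boundary, one normalizes by replacing $\mathcal C(W)$ with a fixed large neighbourhood of the quasiconvex set $\pi_W(G\mu)$. This does not change distances between points of $\pi_W(G\mu)$. So each point of $\partial(G,\mathfrak T)$ is, as a formal sum, a point of $\partial\mathrm{Mod}(S)$. By (a), the domains outside $\mathfrak T$ contribute uniformly bounded distances. Hence the two notions of convergence to such a point agree for sequences in $G$, and the inclusion is an injective boundary map.

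*Hierarchical quasiconvexity.* We have shown that the sets $\pi_W(G\mu)$ are uniformly quasiconvex. Suppose that $f\in\mathrm{Mod}(S)$ has $\pi_W(f\mu)$ within $R$ of $\pi_W(G\mu)$ for all $W$. We must bound $d(f,G)$ in terms of $R$.

The tuple $(\pi_W(f\mu))_{W\in\mathfrak T}$ is consistent. The realization theorem [BHS2, Theorem 3.1] for $(G,\mathfrak T)$ therefore gives $g\in G$ with $d_W(f\mu,g\mu)$ bounded in terms of $R$ for all $W\in\mathfrak T$. By (a), such a bound also holds for all other $W$. Now apply (S4). ∎

## 8. Proofs of Theorems A and B

**Theorem A.** The implication (1)⇒(3) is Proposition 5.2, (3)⇒(2) is Proposition 6.1, and (2)⇒(1) is immediate. ∎

**Theorem B.** Proposition 7.1 gives (4)⇒(2) and (4)⇒(3). The implication (2)⇒(1) is immediate, and (1)⇒(4) is Proposition 5.2.

For (3)⇒(4), let $\Lambda$ be connected with $|\Lambda|\ge2$, and let $\beta\subseteq\partial X_\Lambda$. By Lemma 4.1, $\pi_\beta(G\mu)$ is coarsely all of $\mathcal C(\beta)$. The powers of the Dehn twist $T_\beta$ have uniformly bounded projections to all other domains. By hierarchical quasiconvexity, $\langle T_\beta\rangle$ lies in a bounded neighbourhood of $G$, hence in finitely many right cosets of $G$. So a nonzero power of $T_\beta$ lies in $G$, and Corollary 3.5 gives $\beta\in\mathcal A$.

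For standard structures, filling is necessary by [Mo, Theorem 5.3]. A filling embedding is untwisted, so it has an injective boundary map by Proposition 6.1. ∎
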